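# Robust multiple-output regression through calibrated ranks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Optimal transport ranks protect multiple-output regression against heavy tails because their law is Gaussian whatever the noise, but they suffer from the curse of dimensionality. We construct a substitute, the *calibrated rank*, which is learned by elementary least-squares updates. It has light tails up to a prescribed order $2k$ and carries at least the information of any given estimating function. This yields a general method for making estimating equations robust. We apply it to regression with $d$ responses and $p$ covariates when an adversary replaces a fraction $\eta$ of the observations. The noise is either conditionally symmetric, with arbitrary dependence on the covariates, or independent of them and otherwise arbitrary. It need not have any moment. We obtain the dimension-free error $O(\sigma\eta^{1-1/(2k)})$ in polynomial time from $(dp)^{O(k)}/\eta^2$ observations, where $\sigma$ is a directional quantile of the noise. For sub-Gaussian covariates we obtain the minimax error $O(\sigma\eta)$ in quasi-polynomial time. A statistical query lower bound shows that a cost of $d^{\Omega(k)}$ is unavoidable.

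## 1 Introduction

A robust estimator in high dimension should be computable, and the damage done to it by a fraction $\eta$ of outliers should not grow with the dimension. Depth-based estimators have error $O(\eta)$ without moment conditions on the noise (Chen et al., 2018; Gao, 2020), but known algorithms for them take exponential time. The efficient methods that began with Diakonikolas et al. (2016) and Lai et al. (2016) have error $O(\sqrt\eta)$ under a covariance bound. They do better when the data have light tails together with some further structure.

We study this gap in the multiple-output linear model
$$Y=b^*X+\varepsilon,\qquad X\in\mathbb R^p,\quad Y\in\mathbb R^d. \tag{1}$$
An adversary inspects $n$ independent observations and replaces at most $\eta n$ of them, covariates included. The loss is $\|\hat b-b^*\|_\Sigma$, where $\Sigma=\mathbb E XX^\top$ and $\|A\|_\Sigma=\|A\Sigma^{1/2}\|_{\mathrm F}$.

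Yang and Wang (2024) extended the composite quantile regression of Zou and Yuan (2008) to (1) by means of optimal transport. For uncorrupted data and independent noise with more than two moments, they proved that their estimator, MCQR, converges at a rate that deteriorates with the dimension. They examined outliers by simulation. For adversarial outliers, two general approaches are available. Treating the responses one at a time loses a factor $\sqrt d$. Robustifying the least-squares gradient requires a variance and gives error $\sqrt\eta$. To our knowledge, no efficient method has passed this barrier for general multivariate noise.

Our first result, Theorem 3, is a general robustification theorem. Its input is an estimating function for (1) with bounded covariance and a well-conditioned derivative. Nothing is assumed about the higher moments of this function, and the covariates may be endogenous. The output is an estimator with error of order
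$$\eta^{1-1/(2k)}\ \text{ if $X$ has $2k$ certifiable moments},\qquad \eta\ \text{ if $X$ is sub-Gaussian},$$
with constants free of $d$ and $p$. It comes with a data-driven error bound that remains valid even if the input was poorly chosen.

Our second result, Theorem 5, attains these rates with no input function and no moment of the noise. It covers every conditionally symmetric noise, even though the conditional law may change arbitrarily with $X$, so that each such law is observed only once. By differencing, it also covers every independent noise. Proposition 6 shows that the trade-off between $k$ and the computational cost is necessary for statistical query algorithms.

The main observation is the following. If we add Gaussian noise to the residuals, the best predictor of the added noise is the score function, and Jensen's inequality gives it light tails. We cannot learn this predictor. However, the proof of Jensen's inequality for a convex polynomial uses only finitely many orthogonality relations, and so does the proof of the Cramér–Rao inequality. A predictor satisfying just these relations is easy to learn. Section 2 gives the construction, Section 3 states the guarantees, and the appendices contain the proofs.

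### 1.1 Related works

Optimal transport ranks are due to Chernozhukov et al. (2017) and Hallin et al. (2021). Ding et al. (2026) proved asymptotic normality and bounded residual influence for a relative of MCQR in fixed dimension.

For a single response, errors below $\sqrt\eta$ were obtained by Bakshi and Prasad (2021) and Pensia et al. (2025). General methods for gradients and moment conditions give $\sqrt\eta$ under covariance bounds (Diakonikolas et al., 2019; Prasad et al., 2020; Rohatgi and Syrgkanis, 2022). For means, the rate $\eta^{1-1/(2k)}$ is known under sum-of-squares moment bounds (Hopkins and Li, 2018; Kothari et al., 2018).

The closest work is that of Novikov et al. (2023), who obtained comparable rates without moments for the centre of an elliptical or semi-product law. They use a fixed transformation suited to each family, whereas we learn the transformation. They also asked for robust guarantees in terms of smoothed Fisher information, a question to which we return after Theorem 3.

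Several of our ingredients are borrowed. Gaussian smoothing of the score goes back to Stone (1975); see also Gupta et al. (2023). Learning a score by predicting added noise is due to Vincent (2011). The iteration in Section 2.2 is the boosting argument behind multicalibration (Trevisan et al., 2009; Hébert-Johnson et al., 2018), with polynomial tests as in Gopalan et al. (2022). We pass between sample and population through truncated statistics, as do Zhu et al. (2022). What is new is the use of calibration to give an estimating function light tails while keeping its information.

### 1.2 Notation

We identify $\mathbb R^{d\times p}$ with $\mathbb R^N$, where $N=dp$, and write $\|\cdot\|$ for the Euclidean norm of vectors, matrices and tensors. Let $[y]_\tau$ denote $y$ with each coordinate clipped to $[-\tau,\tau]$. For weights $a\in[0,1]^n$, write $\mathbb E_af=n^{-1}\sum_i a_if_i$, where $f_i$ is the value of $f$ at the $i$th observed, possibly corrupted, point. The symbol $\mathbb E$ refers to a fresh clean observation, with all data-dependent quantities held fixed.

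A *program of size $\ell$* is a straight-line computation with at most $\ell$ inputs, outputs, real constants and gates. Each gate is one of $+,-,\times,/$ and $\mathbf 1\{\cdot>0\}$.

A *pseudo-expectation* is a linear functional $L$ on polynomials in $v$ of degree at most $2k$ such that $L1=1$, $Lf^2\ge0$ and $L[(\|v\|^2-1)f]=0$ whenever the degrees permit. Evaluation at a unit vector is an example. Pseudo-expectations form a compact convex set $\mathbb L$ described by a semidefinite constraint.

## 2 The calibrated rank construction

To allow endogenous covariates, we let each observation include a vector $Z$ of instruments, which may also be corrupted. Ordinary regression is the case $Z=X$.

### 2.1 MCQR revisited

Let $U\sim\mathcal N(0,I_d)$. MCQR couples the residual $Y-bX$ optimally with $U$ and seeks $b$ for which $UX^\top$ has mean zero. The appeal is that $UX^\top$ has light tails whatever the noise. The difficulty is that estimating an optimal transport map generally requires a sample size exponential in $d$ (Hütter and Rigollet, 2021).

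We use a simpler coupling. Draw $U$ independently of the data, fix a scale $s>0$, and set
$$\xi=\frac{Y-bX}{s}+U=\frac\varepsilon s+\Delta X+U,\qquad \Delta=\frac{b^*-b}{s},\qquad S=UX^\top\in\mathbb R^N. \tag{2}$$
By Gaussian integration by parts, the derivative of $\mathbb E h(\xi,Z)$ with respect to $\Delta$ is $\mathbb E[hS^\top]$. Since we generated $U$ ourselves, this derivative can be estimated directly.

Consider $R^\circ=\mathbb E[S\mid\xi,Z]$. For every convex $\Phi$, every $v\in\mathbb R^N$ and every $h=h(\xi,Z)$ with $\mathbb E hh^\top\preceq I$,
$$\mathbb E\Phi(R^\circ)\le\mathbb E\Phi(S),\qquad \mathbb E\langle R^\circ,v\rangle\langle S,v\rangle=\mathbb E\langle R^\circ,v\rangle^2\ge\bigl\|\mathbb E[h\langle S,v\rangle]\bigr\|^2. \tag{3}$$
Thus $R^\circ$ has tails as light as those of $S$, and it is at least as informative as $h$. To prove (3), one needs only that $S-R^\circ$ is orthogonal to $\nabla\Phi(R^\circ)$, $R^\circ$ and $h$. We now enforce these relations directly.

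### 2.2 Ranks via calibration

Fix $k\ge2$, $K\ge1$ and $\theta\in(0,1/4]$, and put
$$B=4K^3\sqrt N/\theta,\qquad \bar B=B\sqrt N,\qquad \bar S=S\,\mathbf 1\{\|S\|\le B\}.$$

**Definition 1.** Given pairs $(h_i,S_i)$ and weights $a$, start from the function $R\equiv0$ of $h$ and repeat
$$\Psi=\tfrac12\bigl(h,\ R/\bar B,\ (R/\bar B)^{\otimes3},\ (R/\bar B)^{\otimes(2k-1)}\bigr),\quad A=\mathbb E_a[(\bar S-R)\Psi^\top],\quad R\leftarrow[R+A\Psi]_B. \tag{4}$$
The *calibrated rank* is the first iterate $R$ whose matrix $A$ satisfies $\|A\|\le\zeta:=\theta/(4k\bar B^{2k-1})$.

**Lemma 2.** *Suppose that $\mathbb E_ahh^\top\preceq I$ and $\mathbb E_a\langle S,v\rangle^4\le K^4$ for all unit $v$. Then (4) stops after $(KN/\theta)^{O(k)}$ steps. The calibrated rank is an odd function of $h$, satisfies $\|R\|\le\bar B$, and has the following properties.*

*(i) $\mathbb E_aL\langle R,v\rangle^{2j}\le\mathbb E_aL\langle S,v\rangle^{2j}+\theta$ for all $L\in\mathbb L$ and $j\in\{2,k\}$.*

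*(ii) $|\mathbb E_a\langle R,v\rangle\langle S-R,v\rangle|\le\theta$ for all unit $v$.*

*(iii) $(\mathbb E_a\langle R,v\rangle^2)^{1/2}\ge\|\mathbb E_a[h\langle S,v\rangle]\|-\theta$ for all unit $v$.*

The proof is in Appendix A.2. The lemma is deterministic, so it applies to the corrupted sample, outliers included. It makes no claim that $R$ is close to $R^\circ$.

### 2.3 Solving via convex programming

The input is an estimating function $H(\xi,Z,s)$ that is odd in $\xi$ and is computed by a program of size $\ell$. Section 3 specifies $k$, the target rate $r$, a level $\alpha\in(0,1]$ and a crude bound $D$. The appendices fix $K$, $T$ and $J$. Put
$$\gamma=2^{-J}\alpha/10,\qquad\theta=\gamma^2/8,\qquad\omega=\gamma^2/(8K^3).$$
Let $q(y)=y$ under Assumption 2(a) below. Under Assumption 2(b), let $q$ be the Taylor polynomial of order $k-1$ of $\omega^{-1}\sin(\omega y)$ at zero.

**Step 0.** Draw $U_1,\dots,U_n$. Using Lemma 8, change the coordinates of $X$ so that $I/2\preceq\Sigma\preceq I$, and find weights $a$ such that, for all $L\in\mathbb L$,
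$$\frac1n\sum_i(1-a_i)\le6\eta,\qquad\mathbb E_aL\langle S,v\rangle^4\le\tfrac34K^4,\qquad\mathbb E_aL\langle S,v\rangle^{2k}\le\tfrac34T^{2k}. \tag{5}$$
Set $b=0$ and $s=2D/r$, and repeat Steps 1–3.

**Step 1.** Evaluate $H=H(\xi,Z,s)$ on the sample. For each $\lambda\in\{4,4^2,\dots,4^J\}$, compute
$$M\in\operatorname*{arg\,max}_{M\succeq0}\Bigl\{\mathbb E_a\frac{H^\top MH}{1+H^\top MH}-\lambda\operatorname{Tr}M\Bigr\},\qquad w=(1+H^\top MH)^{-2},\qquad h=\frac{wH}{\sqrt\lambda}. \tag{6}$$
The first-order condition gives $\mathbb E_a[wHH^\top]\preceq\lambda I$, and hence $\mathbb E_ahh^\top\preceq I$. Select any $\lambda$ that passes the singular value test
$$\|\mathbb E_a[h\langle S,v\rangle]\|\ge\gamma\quad\text{for all unit }v. \tag{7}$$
If none passes, or if $s\le1/D$, stop and return $\hat s=s$ and $\hat b=b$, expressed in the original coordinates.

**Step 2.** Compute the calibrated rank $R$ of the selected $h$.

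**Step 3.** Let $\hat\Delta$ minimise, over $\|\Delta'\|\le1$, the convex function
$$\mathcal D(\Delta')=\max_{L\in\mathbb L}\bigl|\mathbb E_a\bigl[Lq(\langle R,v\rangle)\,(1-\langle S,\Delta'\rangle)\bigr]\bigr|. \tag{8}$$
Replace $(b,s)$ by $(b+s\hat\Delta,\ s/2)$.

For $q(y)=y$, Step 3 is a Newton step for the equation $\mathbb E_aR=0$. The other choice of $q$ imitates the bounded directional scores used in regression depth.

There are $O(\log(D/r))$ rounds. Steps 0 and 3 are semidefinite programs, and (6) is a smooth concave maximisation. We describe these programs as solved exactly. The proofs use their solutions only through inequalities that tolerate small errors, so the accuracy of the ellipsoid method suffices. The iterates in (4) may likewise be rounded towards zero.

## 3 Theoretical guarantees

**Assumption 1.** The pairs $(\varepsilon,Z)$ and $(-\varepsilon,Z)$ have the same law.

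**Assumption 2.** We have $D^{-1}I\preceq\Sigma\preceq DI$ and $\|b^*\|_\Sigma\le D$ for some $D\ge2$, and one of the following holds.

(a) For an integer $k\ge2$ and both $j\in\{2,k\}$, the polynomial $\kappa^{2j}\|v\|^{2j}-\mathbb E\langle\Sigma^{-1/2}X,v\rangle^{2j}$ is a sum of squares. In this case set $r=\min\{\eta^{1-1/(2k)},\,dp\,\eta\}$.

(b) For all unit $v$ and all $j\ge1$, $(\mathbb E|\langle\Sigma^{-1/2}X,v\rangle|^j)^{1/j}\le\kappa\sqrt j$. In this case set $k=\lceil\log(1/\eta)\rceil$ and $r=\eta$.

The matrix $\Sigma$ is unknown, and $X$ may contain an intercept. An elliptical design, as assumed by Yang and Wang (2024), satisfies (a) as soon as it has $2k$ moments. Throughout, $C$ denotes a constant depending only on $(k,\kappa,\alpha)$ in case (a), and only on $(\kappa,\alpha)$ in case (b).

The next assumption says that $H$ has bounded covariance and a well-conditioned derivative at all scales above $\sigma$.

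**Assumption 3.** For every $s\ge\sigma$, the vector $H_0=H(\varepsilon/s+U,Z,s)$ satisfies $\mathbb E H_0H_0^\top\preceq I$ and
$$\|\mathbb E[H_0\langle U,VX\rangle]\|\ge\alpha\|V\|_\Sigma\quad\text{for all }V\in\mathbb R^{d\times p}.$$

**Theorem 3.** *Let Assumptions 1 and 2 hold. There are an absolute constant $c_0$ and a constant $C$ with the following property. If $\eta\le1/C$ and*
$$n\ge\frac{\ell^4(Cdp)^{c_0k}+C\log(1/\delta)}{\eta^2}, \tag{9}$$
*then the algorithm runs in time polynomial in the size of the data and in $\log D$, and with probability at least $1-\delta$,*
$$\|\hat b-b^*\|_\Sigma\le Cr\hat s. \tag{10}$$
*If in addition Assumption 3 holds for some $\sigma\ge1/D$, then $\hat s\le\sigma$ on the same event, so that $\|\hat b-b^*\|_\Sigma\le C\sigma r$.*

The algorithm does not know $\sigma$, and (10) gives a confidence ball whether or not Assumption 3 holds. Here are three choices of $H$.

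*Least squares and instrumental variables.* Suppose that $\mathbb E ZZ^\top=I$ and $\mathbb E[\varepsilon\varepsilon^\top\mid Z]\preceq\sigma^2I$. Then $H=\xi Z^\top/\sqrt2$ satisfies Assumption 3, with $\sqrt2\alpha$ equal to the $p$th singular value of $\Sigma^{-1/2}\mathbb E XZ^\top$. Neither the noise nor the instruments need more than two moments.

*Coordinatewise median regression.* Let $Z=X$ and $\Sigma=I$, and let $\varepsilon$ be independent of $X$ with independent standard Cauchy coordinates. Then $H=\operatorname{sign}(\xi)X^\top$ satisfies Assumption 3 with $\sigma=1$ and an absolute $\alpha$, although some projections of the noise have scale $\sqrt d$.

*The score.* Let $Z=X$ and $\Sigma=I$, and let $\mathcal I_s$ be the Fisher information of (1) with noise $\varepsilon+sU$. For $H$ equal to the function $R^\circ$ at $b^*$, Assumption 3 reads $s^2\mathcal I_s\succeq\alpha I$. The error is therefore governed by smoothed Fisher information whenever a comparably informative function can be computed. In this conditional sense, Theorem 3 answers the question of Novikov et al. (2023).

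The proof rests on the following bound for one round. The event $\Omega$ is defined in Appendix A.1.

**Proposition 4.** *Under the conditions of Theorem 3, the following holds on an event $\Omega$ of probability at least $1-\delta$. In every round in which $\|\Delta\|\le\sqrt\eta$ and (7) is passed, $\|\hat\Delta-\Delta\|\le Cr$.*

**Proof sketch of Theorem 3.** By symmetry, every bounded odd function $F$ of $\xi$ has mean zero at $\Delta=0$. Gaussian smoothing then gives $\mathbb E[F(1-\langle S,\Delta\rangle)]\approx0$, with no smoothness required of $F$. The calibrated rank is computed by a program whose size does not depend on $n$, so this relation passes to the sample. Lemma 2(i) limits the effect of the outliers, and Lemma 2(ii) and (iii) allow us to solve for $\Delta$. This proves Proposition 4, so the error bound halves together with the scale. Finally, Assumption 3 prevents the test from failing while $s\ge\sigma$. See Appendices A.3 and A.4.

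We now remove both the input function and all moment conditions on the noise.

**Assumption 4.** There is a measurable function $\pi\ge0$ with $\mathbb E[\pi(X)XX^\top]\succeq\alpha\Sigma$ such that
$$\mathbb P\bigl(|\langle u,\varepsilon\rangle|\le\sigma\mid X=x\bigr)\ge\pi(x)\quad\text{for all $x$ and all unit }u\in\mathbb R^d.$$

This assumption only fixes a scale: for any $\alpha<1$, every noise law satisfies it with some finite $\sigma$. For $\alpha=1/2$, it suffices that $\sigma$ bound the conditional median of every $|\langle u,\varepsilon\rangle|$.

**Theorem 5.** *Let $Z=X$, and let Assumptions 1, 2 and 4 hold with $\sigma\ge1/D$. Run the algorithm with $H=\xi X^\top$, in the coordinates of Step 0. If $\eta\le1/C$ and $n\ge\{(Cdp)^{c_0k}+C\log(1/\delta)\}/\eta^2$, with $c_0$ an absolute constant, then with probability at least $1-\delta$,*
$$\|\hat b-b^*\|_\Sigma\le C\sigma r\le\begin{cases}C\sigma\,\eta^{1-1/(2k)}&\text{under Assumption 2(a)},\\ C\sigma\,\eta&\text{under Assumption 2(b)}.\end{cases}$$

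In the setting of Yang and Wang (2024), $X$ is centred and the noise is independent of $X$ but not symmetric. Differences of disjoint pairs of observations then satisfy Assumption 1. This operation doubles $\eta$ and changes $\kappa$ and $D$ by constant factors. If every projection $\langle u,\varepsilon\rangle$ gives mass at least $\alpha$ to some interval of length $\sigma$, the differences satisfy Assumption 4 at level $\alpha^2$. Theorem 5 therefore applies to every independent noise. For clean data in fixed dimension, taking $\eta\asymp n^{-1/2}$ in case (a) gives the root-$n$ rate.

**Proof sketch of Theorem 5.** Only the test (7) needs a new argument. The derivative of $wH$ is a positive term plus a term involving the derivative of $w$. The latter is of order $(\lambda\operatorname{Tr}M)^{1/2}$. The optimal value in (6) lies in $[0,1]$ and is monotone in $\lambda$, which forces $\lambda\operatorname{Tr}M$ to be small for one of the $J$ candidates. See Appendix A.5.

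The error $\sigma\eta$ cannot be improved even for Gaussian design and noise, since parameters at distance $c\sigma\eta$ give laws within total variation distance $\eta/2$; see Gao (2020). We next turn to the computational cost. A *statistical query* algorithm accesses the data distribution only through expectations of functions bounded by one, each returned up to a given tolerance.

**Proposition 6.** *For each $k\ge1$ there is $c_k>0$ such that the following holds for $0<\eta\le c_k$ and all sufficiently large $d$. Consider (1) with $X\sim\mathcal N(0,1)$ and conditionally symmetric noise of conditional covariance at most $2I$. Suppose that a statistical query algorithm estimates $b^*$ to accuracy $c_k\eta^{1-1/(2k)}$, with probability at least $2/3$, from every law within total variation distance $\eta$ of such a model. Then it makes $e^{\Omega(\sqrt d)}$ queries, or it uses a tolerance at most $C_{k,\eta}\,d^{-(k+1)/4}$.*

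Such a tolerance corresponds to a sample size of order $d^{(k+1)/2}$. Thus, in the statistical query model, the exponent in (9) must grow linearly in $k$, and error $O(\sigma\eta)$ is out of reach in fixed polynomial time.

We do not determine the best value of $c_0$. Our constants are also large, since they are exponential in a power of $K/\alpha$. The results describe what is achievable in polynomial time, and we make no claim about practical performance.

# Appendices

Appendix A proves the results of Sections 2 and 3. Appendix B contains a uniform law of large numbers and the analysis of Step 0.

## A Proof of main results

### A.1 Preliminaries

Let $L\in\mathbb L$ and $1\le j\le k$. The function $\Phi(y)=L\langle y,v\rangle^{2j}$ is nonnegative. It is convex, because its second derivative in a direction $u$ is a positive multiple of $L[\langle y,v\rangle^{2j-2}\langle u,v\rangle^2]\ge0$. Moreover, $\Phi(y)=\langle Lv^{\otimes2j},y^{\otimes2j}\rangle$. Here $\|Lv^{\otimes2j}\|\le1$, since this tensor, viewed as a square matrix, is positive semidefinite with trace one.

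We also use that $(Lf)^2\le Lf^2$ when $\deg f\le k$, and that a nonnegative univariate polynomial is a sum of squares.

Every function of $(X,Y,Z,U)$ whose sample and population averages are compared below is computed by a program of size $t=\ell^2(CN)^{O(k)}$. Indeed, $h$ requires $O(\ell^2+N^2)$ gates, Lemma 2 bounds the number of iterations in (4), and a polynomial of degree $2k$ in $N$ variables has at most $(N+1)^{2k}$ terms. The quantities $b$, $s$, $M$ and $L$, the change of coordinates and the matrices $A$ enter as real constants.

Let $\Omega$ be the event of Lemma 7 for this $t$. By (9), $\mathbb P(\Omega)\ge1-\delta$. In Appendices A.3–A.5 we work on $\Omega$ and in the coordinates of Step 0. The loss and Assumptions 1, 3 and 4 are unaffected by this change of coordinates. Lemma 8 gives (5), together with
$$I/2\preceq\Sigma\preceq I,\qquad 3\,\mathbb E\|VX\|^4=\mathbb E\langle S,V\rangle^4\le K^4\|V\|^4. \tag{11}$$

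### A.2 Proof for Lemma 2

Oddness follows by induction, and clipping gives $\|R\|\le\bar B$. Each of the four blocks of $2\Psi$ has second-moment matrix at most $I$, so $\mathbb E_a\Psi\Psi^\top\preceq I$. Clipping is the projection onto a cube that contains $\bar S$. Therefore
$$\mathbb E_a\|\bar S-[R+A\Psi]_B\|^2\le\mathbb E_a\|\bar S-R\|^2-2\|A\|^2+\mathbb E_a\|A\Psi\|^2\le\mathbb E_a\|\bar S-R\|^2-\|A\|^2.$$
The initial value is at most $B^2$, so there are at most $B^2/\zeta^2=(KN/\theta)^{O(k)}$ updates. At termination,
$$\|\mathbb E_a[(\bar S-R)h^\top]\|\le\frac\theta2,\qquad\|\mathbb E_a[(\bar S-R)\otimes R^{\otimes(2j-1)}]\|\le\frac\theta{2k}\quad\text{for }j\in\{1,2,k\}. \tag{12}$$

For $\Phi$ as in Appendix A.1, convexity gives
$$\Phi(S)\ge\Phi(\bar S)\ge\Phi(R)+2j\bigl\langle Lv^{\otimes2j},(\bar S-R)\otimes R^{\otimes(2j-1)}\bigr\rangle.$$
Averaging and applying (12) proves (i). In particular, $\mathbb E_a\langle R,v\rangle^2\le4K^2$ for unit $v$.

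The truncation error satisfies
$$\mathbb E_a\langle S-\bar S,v\rangle^2\le B^{-2}\,\mathbb E_a[\langle S,v\rangle^2\|S\|^2]\le NK^4/B^2=(\theta/4K)^2.$$
By (12) with $j=1$ and the Cauchy–Schwarz inequality, the left side of (ii) is at most $\theta/(2k)+2K\cdot\theta/(4K)\le\theta$.

Finally, $\mathbb E_ahh^\top\preceq I$ implies $\|\mathbb E_a[hf]\|\le(\mathbb E_af^2)^{1/2}$ for every scalar $f$. Writing $S=(S-\bar S)+(\bar S-R)+R$, we obtain
$$\|\mathbb E_a[h\langle S,v\rangle]\|\le\theta/(4K)+\theta/2+(\mathbb E_a\langle R,v\rangle^2)^{1/2},$$
which proves (iii). ∎

### A.3 Proof for Proposition 4

By (5), (7) and Lemma 2, for all $L\in\mathbb L$ and all unit $u\in\mathbb R^N$,
$$\mathbb E_aL\langle R,v\rangle^4\le K^4,\quad\mathbb E_aL\langle R,v\rangle^{2k}\le T^{2k},\quad\mathbb E_a\langle R,u\rangle\langle S,u\rangle\ge(\gamma-\theta)^2-\theta\ge\frac{\gamma^2}2. \tag{13}$$

*Tails and curvature.* Write $Q=Lq(\langle R,v\rangle)$. We claim that there is $\tau\le Cr/\eta$ such that, for all $L$ and all unit $u$,
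$$\mathbb E_a(|Q|-\tau)^+\le\tau\eta,\qquad\mathbb E_aQ^2\le2\tau^2,\qquad\mathbb E_a[q(\langle R,u\rangle)\langle S,u\rangle]\ge\gamma^2/4. \tag{14}$$

In case (a), $Q=\langle R,Lv\rangle$ with $\|Lv\|\le1$. Hence $\mathbb E_aQ^{2k}\le T^{2k}$ and $|Q|\le\bar B\le CN$. Since $(|Q|-\tau)^+\le Q^{2k}/\tau^{2k-1}$, the claim holds with $\tau=\min\{T\eta^{-1/(2k)},\bar B\}$.

In case (b), $T=Kk$. Put $\epsilon(y)=(\omega y)^k/k!$. Since $k!\ge(k/e)^k$ and $\omega K\le e^{-2}$, (13) gives
$$\mathbb E_aL\,\epsilon(\langle R,v\rangle)^2\le(e\omega K)^{2k}\le\eta^2.$$
By Taylor's theorem, $|q(y)-\omega^{-1}\sin\omega y|\le|\epsilon(y)|/\omega$. With $\tau=\sqrt2/\omega$, the univariate polynomial $\tau^2(1+\epsilon^2)-q^2$ is therefore nonnegative, and so
$$Q^2\le\tau^2\{1+L\,\epsilon(\langle R,v\rangle)^2\}.$$
This proves the first two parts of (14). Also $|q(y)-y|\le\omega y^2/2+|\epsilon(y)|/\omega$. The last average in (14) is thus at least $\gamma^2/2-\omega K^3/2-K\eta/\omega$, which exceeds $\gamma^2/4$ for $\eta\le1/C$.

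*The population equation.* Fix $L$ and put $F=[Q]_\tau$. This is a bounded function of $(\xi,Z)$ that is odd in $\xi$. Define
$$g(y)=\mathbb E F(\varepsilon/s+y\Delta X+U,Z),\qquad y\in[0,1].$$
Assumption 1 gives $g(0)=0$. Differentiating the Gaussian density conditionally on $(X,\varepsilon,Z)$, we find
$$g'(1)=\mathbb E[F(\xi,Z)\langle S,\Delta\rangle],\qquad|g''|\le\tau\,\mathbb E\bigl|\langle U,\Delta X\rangle^2-\|\Delta X\|^2\bigr|\le2\tau\eta.$$
Expanding $g(0)$ about $y=1$ yields $|\mathbb E[F(1-\langle S,\Delta\rangle)]|\le\tau\eta$. Since $|y-[y]_1|\le y^2$ and $\mathbb E\langle S,\Delta\rangle^2\le\eta$, the function $f=F(1-[\langle S,\Delta\rangle]_1)$ satisfies $|\mathbb Ef|\le2\tau\eta$.

*The sample equation.* As $|f|\le2\tau$, Lemma 7(ii) gives $|\mathbb E_af|\le22\tau\eta$. Replacing $F$ by $Q$ changes this average by at most $2\tau\eta$, by (14). Removing the other truncation changes it by at most
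$$\mathbb E_a[|Q|\langle S,\Delta\rangle^2]\le\sqrt2\,\tau K^2\eta.$$
These bounds hold for every $L$, so $\mathcal D(\hat\Delta)\le\mathcal D(\Delta)\le C\tau\eta\le Cr$.

If $\hat\Delta\ne\Delta$, take $L$ to be evaluation at $u=(\hat\Delta-\Delta)/\|\hat\Delta-\Delta\|$, and subtract the averages in (8) at $\Delta$ and $\hat\Delta$. The last part of (14) gives
$$\tfrac14\gamma^2\|\hat\Delta-\Delta\|\le\mathcal D(\hat\Delta)+\mathcal D(\Delta)\le Cr.\qquad∎$$

### A.4 Proof for Theorem 3

Let $C_0\ge1$ be the constant in Proposition 4. Since $r\le\eta^{3/4}$, we may assume that $2C_0r\le\sqrt\eta$. We claim that at the start of every round,
$$\|b-b^*\|\le2C_0rs,\qquad\text{and hence}\qquad\|\Delta\|\le\sqrt\eta. \tag{15}$$
Initially, $\|b^*\|\le2D=rs$. If (15) holds and the round is completed, Proposition 4 bounds the new error by $C_0rs=2C_0r(s/2)$. This proves (15), and (10) follows because $\Sigma\preceq I$. The running time follows from Section 2.3, Lemma 2 and (9).

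It remains to show that the test is passed whenever $s\ge\sigma$. Below, $o(1)$ denotes a quantity bounded in absolute value by $C\eta^{1/12}$.

*Reduction to the population.* This part does not use Assumption 3. Fix $\lambda$ and unit vectors $c$ and $V$. Now let
$$\tau=\eta^{-1/6},\qquad F=[w\langle H,c\rangle]_\tau.$$
We have $\mathbb E_a(w\langle H,c\rangle)^2\le\lambda$ and $|y-[y]_\tau|^{4/3}\le y^2\tau^{-2/3}$. Hölder's inequality gives
$$|\mathbb E_a[(w\langle H,c\rangle-F)\langle S,V\rangle]|\le\lambda^{3/4}\tau^{-1/2}K=o(1).$$
Apply Lemma 7(iii), with exponent four, to $F\langle S,V\rangle$, and Lemma 7(ii) to $F^2$. We obtain
$$\sqrt\lambda\,\|\mathbb E_a[h\langle S,V\rangle]\|\ge\mathbb E[F\langle S,V\rangle]-o(1),\qquad\mathbb EF^2\le\lambda+10\eta\tau^2\le2\lambda. \tag{16}$$

*The test under Assumption 3.* Take $\lambda=4$. The total variation distance between $\mathcal N(\mu,I)$ and $\mathcal N(0,I)$ is at most $\|\mu\|$. By conditional maximal coupling and (15), there is a standard Gaussian $U'$, independent of $(X,\varepsilon,Z)$, such that $E=\{U'\ne U+\Delta X\}$ has probability at most $\sqrt\eta$. Outside $E$, we have $H=H_0:=H(\varepsilon/s+U',Z,s)$.

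Put $\varphi=H^\top MH/(1+H^\top MH)$. Assumption 3 gives $\mathbb E\varphi\le\operatorname{Tr}M+\sqrt\eta$. The optimal value in (6) is nonnegative, so
$$4\operatorname{Tr}M\le\mathbb E_a\varphi\le\mathbb E\varphi+10\eta.$$
It follows that $\mathbb E\varphi\le C\sqrt\eta$. Since $w=(1-\varphi)^2$, also $\mathbb E(1-w)\le C\sqrt\eta$.

Given a unit $V$, Assumption 3 and (11) provide a unit $c$ such that $y_0=\langle H_0,c\rangle$ satisfies $\mathbb E[y_0\langle U',VX\rangle]\ge\alpha/\sqrt2$. We have the three bounds
$$\begin{aligned}
\|y_0-[y_0]_\tau\|_{L^{4/3}}&\le\tau^{-1/2}=o(1),\\
\|[y_0]_\tau-F\|_{L^2}&\le\tau\|1-w\|_{L^2}+2\tau\,\mathbb P(E)^{1/2}=o(1),\\
\tau\,\mathbb E|\langle U'-U,VX\rangle|&\le\tau\bigl(\|\Delta\|+2\,\mathbb P(E)^{1/2}\bigr)=o(1).
\end{aligned}$$
The second uses $|[y]_\tau-[wy]_\tau|\le\tau(1-w)$. Hölder's inequality and (11) now give $\mathbb E[F\langle S,V\rangle]\ge\alpha/\sqrt2-o(1)$. By (16), the left side of (7) is at least $\alpha/4\ge\gamma$ for $\eta\le1/C$.

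The algorithm can therefore stop only when $s<\sigma$ or $s\le1/D$. In both cases $\hat s\le\sigma$. ∎

### A.5 Proof for Theorem 5

Here $\ell=O(N^2)$, so (9) holds after increasing $c_0$. By (10), it suffices to show that the test is passed when $s\ge\sigma$. We may use (15) and (16). Put $\beta=(2/J)^{1/2}$, and fix $J$ so large that $8K^4\beta^{1/2}\le\alpha/80$.

*Choice of $\lambda$.* Let $G(\lambda)\in[0,1]$ be the optimal value in (6), attained at $M_\lambda$. Using $M_\lambda$ as a competitor gives
$$G(\lambda/4)\ge G(\lambda)+\tfrac34\lambda\operatorname{Tr}M_\lambda.$$
Summing over the $J$ candidates shows that one of them satisfies $\lambda\operatorname{Tr}M\le\beta^2$. Fix this candidate, and note that $\operatorname{Tr}M\le\beta^2$ as well.

Write $|y|_M=(y^\top My)^{1/2}$. Let $M$ have eigenvalues $\mu_j$ and unit eigenvectors $V_j\in\mathbb R^{d\times p}$. By (11), for every matrix $V$,
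$$\mathbb E|VXX^\top|_M^2=\sum_j\mu_j\mathbb E\langle VX,V_jX\rangle^2\le K^4\|V\|^2\operatorname{Tr}M,\qquad\mathbb E|UX^\top|_M^2\le\operatorname{Tr}M. \tag{17}$$

*Integration by parts.* Fix a unit $V$ and take $c=V$ in (16). Then $F=[y]_\tau$, where $y=w\langle\xi,VX\rangle$. Let a prime denote differentiation in $\xi$ along the direction $VX$. We have
$$y'=w\|VX\|^2+y(\log w)',\qquad|(\log w)'|\le\frac{4|H|_M\,|VXX^\top|_M}{1+|H|_M^2}\le2|VXX^\top|_M.$$
Given $(X,\varepsilon)$, the function $F$ is bounded and Lipschitz along this direction, with derivative $\mathbf 1\{|y|<\tau\}y'$ almost everywhere. Gaussian integration by parts, (16) and (17) give
$$\begin{aligned}
\mathbb E[F\langle S,V\rangle]&=\mathbb E[\mathbf 1\{|y|<\tau\}y']\\
&\ge\mathbb E[w\|VX\|^2]-K^2\,\mathbb P(|y|\ge\tau)^{1/2}-2K^2(2\lambda\operatorname{Tr}M)^{1/2}\\
&\ge\mathbb E[w\|VX\|^2]-3K^2\beta-o(1).
\end{aligned} \tag{18}$$
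In the last step we used $\mathbb P(|y|\ge\tau)\le\mathbb EF^2/\tau^2$.

*The positive term.* We use Gaussian rounding, as in Depersin and Lecué (2022). Given $X=x$, let $g=\sum_j\sqrt{\mu_j}\,g_jV_jx$, with new independent standard normal variables $g_j$. Given also $\varepsilon$, the variable $\langle\varepsilon,g\rangle$ is centred normal with standard deviation $|\varepsilon x^\top|_M$. Splitting according to whether $\|g\|\le\beta^{1/2}$, Assumption 4 yields
$$\pi(x)\le\mathbb P\bigl(|\langle\varepsilon,g\rangle|\le s\|g\|\bigm|X=x\bigr)\le\mathbb P\bigl(|\varepsilon x^\top|_M\le s\bigm|X=x\bigr)+\beta^{1/2}+\beta^{-1}\sum_j\mu_j\|V_jx\|^2.$$
Multiply by $\|Vx\|^2$ and integrate. By (11),
$$\mathbb E\bigl[\mathbf 1\{|\varepsilon X^\top|_M\le s\}\|VX\|^2\bigr]\ge\alpha/2-\beta^{1/2}-K^4\beta.$$
The function $z\mapsto(1+z^2)^{-2}$ is $2$-Lipschitz, so
$$w\ge\tfrac14\mathbf 1\{|\varepsilon X^\top|_M\le s\}-2|(U+\Delta X)X^\top|_M.$$
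By (17), the last term reduces $\mathbb E[w\|VX\|^2]$ by at most $4K^4\beta$. Substituting in (18), we obtain
$$\mathbb E[F\langle S,V\rangle]\ge\alpha/8-8K^4\beta^{1/2}-o(1)\ge9\alpha/80-o(1).$$
For $\eta\le1/C$, (16) now gives $\|\mathbb E_a[h\langle S,V\rangle]\|\ge\alpha/(10\sqrt\lambda)\ge\gamma$. The choice of $\lambda$ did not depend on $V$, so the test is passed. ∎

### A.6 Proof for Proposition 6

We follow the moment-matching method of Diakonikolas et al. (2017, 2022), arranging for the uncorrupted noise to be symmetric.

*A univariate construction.* Let $\phi$ be the standard normal density. We claim that there is $c=c(k)\in(0,1/2)$ with the following property. For $0<\rho\le c$ and $|\nu|\le c\rho^{1-1/(2k)}$, there are densities $f$ and $g$, with $f$ symmetric and of variance at most $2$, such that $(1-\rho)f+\rho g$ has the same moments $m_0,\dots,m_{2k+1}$ as $\mathcal N(-\nu,1)$.

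Put $\Lambda=c'\rho^{-1/(2k)}$ and
$$f=\phi+P_0\mathbf 1_{[-1,1]},\qquad g(y)=\frac{1+P_1(y/\Lambda)}{2\Lambda}\mathbf 1\{|y|\le\Lambda\},$$
where $P_0$ is an even and $P_1$ an odd polynomial, each of degree at most $2k+1$. When $\Lambda\ge1$, the moment conditions read
$$\begin{aligned}
\int_{-1}^1y^jP_0(y)\,dy&=\frac{m_j-\rho\Lambda^j/(j+1)}{1-\rho}-\int y^j\phi(y)\,dy=O_k(\nu^2+\rho\Lambda^{2k})&&(j\text{ even}),\\
\int_{-1}^1y^jP_1(y)\,dy&=\frac{2m_j}{\rho\Lambda^j}=O_k\Bigl(\frac{|\nu|}{\rho\Lambda}\Bigr)&&(j\text{ odd}).
\end{aligned}$$
Both linear systems have invertible Gram matrices depending only on $k$, and the equation for $j=0$ gives $\int f=1$. Choose $c'$ small, and then $c$ small. This ensures that $\Lambda\ge1$, and that $|P_0|\le\phi(1)$ and $|P_1|\le1$ on $[-1,1]$. The claim follows.

*The regression models.* Put
$$\eta'=c\eta/4,\qquad\mu=c\,(\eta')^{1-1/(2k)},\qquad\rho(x)=\eta'(1+x^2).$$
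Then $|\mu x|\le c\rho(x)^{1-1/(2k)}$. If $\rho(x)\le c$, apply the claim with $\rho=\rho(x)$ and $\nu=\mu x$. Call the symmetric density $f_x$, and let $A_x$ be the mixture shifted by $\mu x$. If $\rho(x)>c$, set $f_x=A_x=\phi$.

Each $A_x$ matches $2k+1$ moments of $\phi$. Since $|\nu|\le1$ and $\Lambda\le(\eta')^{-1/(2k)}$ in the construction, the divergences $\chi^2(A_x,\phi)$ are bounded by some finite $\chi=\chi(k,\eta)$.

For a unit $v\in\mathbb R^d$, let $\mathbb P_v$ be the law under which $X\sim\mathcal N(0,1)$, $\langle Y,v\rangle$ has conditional density $A_X$, and the component of $Y$ orthogonal to $v$ is independent standard Gaussian. Replacing $A_x$ by $f_x(\cdot-\mu x)$ gives an admissible model with $b^*=\mu v$. Its total variation distance from $\mathbb P_v$ is at most $\mathbb E\rho(X)+\mathbb P(\rho(X)>c)\le\eta$.

*The query bound.* Let $\mathbb P_0$ be the standard Gaussian law of $(X,Y)$, and put $\ell_v=d\mathbb P_v/d\mathbb P_0-1$. Expanding in Hermite polynomials conditionally on $X$ gives
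$$\Bigl|\int\ell_u\ell_v\,d\mathbb P_0\Bigr|\le\chi|\langle u,v\rangle|^{2k+2}.$$
By concentration on the sphere, there are $e^{\Omega(\sqrt d)}$ unit vectors whose pairwise inner products are at most $d^{-1/4}$ in absolute value. Put $\tau^2=2\chi d^{-(k+1)/2}$. Suppose that the mean of a query exceeds its $\mathbb P_0$-mean by more than $\tau$ for $m$ of these vectors. Applying the Cauchy–Schwarz inequality to the sum of the corresponding $\ell_v$ gives
$$m^2\tau^2\le m\chi+m^2\chi d^{-(k+1)/2},$$
so $m\le d^{(k+1)/2}$. The same holds for deviations of the opposite sign.

Hence, if all tolerances are at least $\tau$, each answer computed under $\mathbb P_0$ is valid for all but $2d^{(k+1)/2}$ of the vectors. Unless $e^{\Omega(\sqrt d)}$ queries are made, all the answers are simultaneously valid for nine tenths of them. The parameters $\mu v$ are $\mu$-separated, so any output is within $\mu/3$ of at most one. Averaging over $v$ and over the randomness of the algorithm completes the proof. ∎

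## B Auxiliary results

**Lemma 7.** *Let $\mathcal F$ be the class of real functions of $(X,Y,Z,U)$ computed by programs of size $t$. There is an absolute constant $c_1$ such that, if $n\ge c_1(t^2+\log(1/\delta))/\eta^2$, the following hold with probability at least $1-\delta$, simultaneously for all $f\in\mathcal F$ and all weights with $n^{-1}\sum_i(1-a_i)\le6\eta$.*

*(i) If $f$ takes values in an interval of length $\tau$, then $|n^{-1}\sum_if_i-\mathbb Ef|\le2\tau\eta$.*

*(ii) If $|f|\le\tau$, then $|\mathbb E_af-\mathbb Ef|\le10\tau\eta$.*

*(iii) If $j>1$ and both $\mathbb E|f|^j$ and $\mathbb E_a|f|^j$ are at most $A^j$, then $|\mathbb E_af-\mathbb Ef|\le12A\eta^{1-1/j}$.*

*Proof.* A class of sets with $O(t)$ real parameters, in which membership is decided by $O(t)$ arithmetic operations and comparisons, has VC dimension $O(t^2)$ (Goldberg and Jerrum, 1995; Anthony and Bartlett, 1999, Theorem 8.4). This applies to the sets $\{f>y\}$ for each of the $t^{O(t)}$ ways of wiring a program.

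Over a class of VC dimension $V$, the expected uniform deviation of an empirical measure is $O(\sqrt{V/n})$ (Vershynin, 2018, Theorem 8.3.23). By McDiarmid's inequality and a union bound over wirings, with probability at least $1-\delta$ the clean empirical measure of every set $\{f>y\}$ is within $\eta$ of its probability. Corruption adds at most $\eta$.

Integrating over $y$ proves (i), and the same bound for truncations of $f$. Part (ii) follows because the weights change the average by at most $6\tau\eta$. For (iii), apply this bound to $[f]_\tau$ with $\tau=A\eta^{-1/j}$. Each of the two truncation errors is at most $A^j/\tau^{j-1}=\tau\eta$. ∎

**Lemma 8.** *Under Assumption 2 there is a constant $K\ge1$, depending only on $(k,\kappa)$ in case (a) and only on $\kappa$ in case (b), with the following property. Put $T=K$ in case (a) and $T=Kk$ in case (b). On $\Omega$, for $\eta\le1/C$, one can compute a change of coordinates and weights satisfying (5) and (11) by solving $O(\log D)$ semidefinite programs.*

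*Proof.* The use of certified moments to filter a sample follows Hopkins and Li (2018) and Kothari et al. (2018). For polynomials, write $f\preceq g$ if $g-f$ is a sum of squares. If $0\preceq f\preceq g$ and $0\preceq f'\preceq g'$, then $ff'\preceq gg'$.

For $j\in\{2,k\}$ we have
$$\mathbb E\langle X,v\rangle^{2j}\preceq\kappa_j^{2j}(v^\top\Sigma v)^j. \tag{19}$$
In case (a), this holds with $\kappa_j=\kappa$. In case (b), it holds with $\kappa_j=O(\kappa\sqrt j)$ by the main theorem of Diakonikolas et al. (2024). That theorem states that every centred $\kappa$-sub-Gaussian vector $W$ satisfies $\mathbb E\langle W,v\rangle^{2j}\preceq(c_2\kappa\sqrt j)^{2j}\|v\|^{2j}$ for all $j$, with $c_2$ absolute. We apply it to $\Sigma^{-1/2}X$ multiplied by an independent random sign.

*Filtering.* Let $W$ be a vector computed by a program, and suppose that $f_L=L\langle W,v\rangle^{2j}$ satisfies $\mathbb Ef_L\le A$ for every pseudo-expectation $L$. By Lemma 7(i),
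$$\max_L\min_{a\in[0,1]^n}\Bigl\{\mathbb E_af_L+\frac A{\eta n}\sum_i(1-a_i)\Bigr\}=\max_L\frac1n\sum_i\min\{f_{L,i},A/\eta\}\le3A.$$
The objective is affine in each variable, so the minimax theorem provides weights with
$$\frac1n\sum_i(1-a_i)\le3\eta,\qquad\max_L\mathbb E_af_L\le3A. \tag{20}$$
Finding such weights is a semidefinite feasibility problem.

*Change of coordinates.* Start from $\Sigma_0=DI$, and suppose that $\Sigma_m\succeq\Sigma$. By (19), filtering applies to $W=\Sigma_m^{-1/2}X$ with $j=2$ and $A=\kappa_2^4$. With the resulting weights, Lemma 7(iii) applied to $\langle W,v\rangle^2$ shows that $\hat\Sigma=\mathbb E_aXX^\top$ satisfies
$$-\Sigma_m/8\preceq\hat\Sigma-\Sigma\preceq\Sigma_m/8$$
for $\eta\le1/C$. Set $\Sigma_{m+1}=\hat\Sigma+\Sigma_m/8$. Then $\Sigma\preceq\Sigma_{m+1}\preceq\Sigma+\Sigma_m/4$. After $O(\log D)$ steps, $\Sigma\preceq\Sigma_m\preceq2\Sigma$. Replace $X$ by $\Sigma_m^{-1/2}X$ and $b^*$ by $b^*\Sigma_m^{1/2}$, so that $I/2\preceq\Sigma\preceq I$.

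*Moments of $S$.* By (19) and the independence of $U$ and $X$, as polynomials in $V$,
$$\mathbb E\langle S,V\rangle^{2j}\preceq\kappa_j^{2j}\,\mathbb E\|V^\top U\|^{2j}.$$
Wick's formula writes the last expectation as a sum of $(2j-1)!!$ products of traces $\operatorname{Tr}[(VV^\top)^i]$, whose exponents add up to $j$. Each trace is the squared norm of an alternating product of $i$ factors $V$ and $V^\top$. Repeated use of Lagrange's identity therefore gives $0\preceq\operatorname{Tr}[(VV^\top)^i]\preceq\|V\|^{2i}$. Consequently,
$$\mathbb E\,L\langle S,v\rangle^{2j}\le(\sqrt{2j}\,\kappa_j)^{2j}\quad\text{for all }L\in\mathbb L.$$

Choose $K$ so that the right side is at most $K^4/4$ for $j=2$ and at most $T^{2k}/4$ for $j=k$. This proves (11). Finally, apply (20) to $W=S$ for both values of $j$ and multiply the two weight vectors coordinatewise. The product satisfies (5). ∎
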